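\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

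\begin{document}

\title[Local cohomology in complexity one]{Associated primes of local cohomology modules for torus actions of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a finitely generated normal domain over an algebraically closed field of characteristic $0$, and suppose that a torus acts on $\Spec R$ with general orbit of codimension one. We prove that $H^i_I(Q)$ has finitely many associated primes for every smooth $R$-algebra $Q$ and every ideal $I$, although these modules can have infinite length over the ring of differential operators. The statement fails in codimension two, and it fails if normality is simply dropped. The proof uses a notion of holonomicity on singular varieties with a group action. It also covers all toric algebras, normal or not, and normal varieties with a reductive group action whose general orbit is spherical of codimension at most one.
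\end{abstract}

\maketitle

\section{Introduction}

Huneke \cite{Hun92} asked whether the local cohomology modules $H^i_I(R)$ of a Noetherian ring have finitely many associated primes. Lyubeznik \cite{Lyu93} proved this for smooth algebras over a field of characteristic $0$, by showing that $H^i_I(R)$ has finite length over the ring of differential operators. Regular rings of positive characteristic were treated by Huneke and Sharp \cite{HS93}. For singular rings the answer is negative \cite{Sin00,Kat02}, even for factorial hypersurfaces with rational singularities \cite{SS04}. Bhatt and Ma \cite{BM26} recently showed that the support need not even be closed. The problem is therefore to find out for which singularities Lyubeznik's theorem survives.

For a toric algebra $R$ of characteristic $0$ and a monomial ideal $I$, Hsiao \cite{Hsi12} proved that $H^i_I(R)$ has finite length over $D(R)$, and he computed some of its characteristic cycles. For arbitrary ideals, N\'u\~nez-Betancourt \cite{NB12} showed that finiteness of associated primes descends to direct summands, which covers normal toric algebras. Finite length is known for direct summands of polynomial rings \cite{AHN17} and for certain graded rings with many differential operators \cite{AHJ}. In positive characteristic, finite F-representation type plays a similar role \cite{TT08,HN17}. There are also results for polynomial rings over rings of dimension at most one \cite{NB13}, and over certain isolated singularities of dimension two or three, which Robbins \cite{Rob14} studied by passing to a resolution.

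In this article we allow any dimension and any ideal, and we assume nothing about $D(R)$. Let $\KK$ be algebraically closed of characteristic $0$, and let a connected reductive group $G$ act on an affine variety $X=\Spec R$ over $\KK$. Suppose that the general orbit is spherical of codimension at most one, and that $X$ is unibranch outside finitely many orbits. Our main result (Theorem~\ref{main}) says that
\[
H^{i_1}_{I_1}\bigl(H^{i_2}_{I_2}(\cdots H^{i_r}_{I_r}(Q)\cdots)\bigr)
\]
has finitely many associated primes, for every smooth $R$-algebra $Q$ and all ideals $I_1,\dots,I_r$ of $Q$. When $G$ is a torus, every orbit is spherical, and the codimension of the general orbit is called the \emph{complexity}. So the theorem covers all toric algebras, normal or not, and all normal algebras with a torus action of complexity one. The latter include every normal trinomial hypersurface.

For normal varieties with a torus action, this determines exactly in which complexities Huneke's question has a positive answer. Indeed, one of the counterexamples of Singh and Swanson is normal of complexity two. Another has complexity one, and has two branches along a family of orbits (Example~\ref{sharp}). The theorem also lies beyond the reach of finite length arguments, because $R$ itself can have infinite length over $D(R)$ (Example~\ref{cubic}).

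We replace $D(R)$ by the Noetherian algebra generated by $R$ and the Lie algebra of $G$, and we replace length by a bound on characteristic varieties. A module is called holonomic if its characteristic variety lies over finitely many orbits, and meets the cotangent bundle of each in at most half the dimension. Such a module need not be finitely generated, but it has finitely many associated primes (Proposition~\ref{ass}). Localizations of equivariant modules supported on finitely many spherical orbits are holonomic (Theorem~\ref{hol}). As a result, we may change $R$ along finitely many such orbits at no cost. In complexity one, a change of this kind turns $X$ into a family over a curve that becomes constant on a finite cover, and the curve supplies the missing derivation.

The definition of holonomicity is in the spirit of those of Losev \cite{Los17} and of Koppensteiner and Talpo \cite{KT19}. The use of logarithmic lattices goes back to Ginsburg \cite{Gin89}; see also \cite{WZ21}. Describing a variety of complexity one by means of a curve is standard \cite{AH06,Tim11}.

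Section~\ref{pre} collects what we need about local cohomology, spherical orbits and logarithmic differential operators. Holonomic modules are studied in section~\ref{char}. Section~\ref{one} contains the main theorem and the examples.

\section{Preliminaries}\label{pre}

Throughout, $\KK$ is an algebraically closed field of characteristic $0$. Varieties are irreducible, points are closed, and unadorned tensor products are over $\KK$. For an affine variety $S$ and a vector space $N$, we write $N[S]:=N\otimes\KK[S]$.

\subsection{Local Cohomology}
We always compute $H^i_I(M)$ by the \v Cech complex on a set of generators of $I$. An \emph{iterated local cohomology functor} of a Noetherian ring $P$ is a composition
\[
\cT=H^{i_1}_{I_1}\circ\dots\circ H^{i_r}_{I_r},
\]
where the $I_j$ are ideals of $P$. Let $P\to P'$ be a homomorphism of Noetherian rings and let $M$ be any $P'$-module. Extending the $I_j$ to $P'$ does not change $\cT(M)$. Moreover, by \cite[Tag 05DZ]{Stacks},
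\begin{equation}\label{contract}
\Ass_P M=\{\fq\cap P\mid \fq\in\Ass_{P'}M\}.
\end{equation}

We say that a finitely generated $\KK$-algebra $R$ has \emph{property} (F) if $\cT(R[S])$ has finitely many associated primes for every smooth affine variety $S$ and every iterated local cohomology functor $\cT$ of $R[S]$.

\begin{lemma}\label{smooth}
Suppose that $R$ has property \textup{(F)}. Let $Q$ be a smooth $R$-algebra, or a subring of one which splits off as a $Q$-module. Then $\cT(Q)$ has finitely many associated primes for every iterated local cohomology functor $\cT$ of $Q$.
\end{lemma}

\begin{proof}
As in \cite{NB12}, the case of a split subring follows from the smooth case by \eqref{contract} and the additivity of $\cT$. So let $Q$ be smooth over $R$. The question is local on $\Spec Q$, so we may assume that $Q=P/J$ is a standard smooth presentation, with $P$ a polynomial ring over $R$ and $J=(y_1,\dots,y_c)$.

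Let $\widehat P$ be the $J$-adic completion. By smoothness the map $\widehat P\to Q$ has a section, which identifies $\widehat P$ with $Q[[y_1,\dots,y_c]]$. Thus $H^c_J(P)$ is a free $Q$-module of positive rank. Let $\cT'$ be defined by the preimages $I_j'\subseteq P$ of the ideals $I_j$. Since $I_j'\widehat P=I_j\widehat P+J\widehat P$, the functors $\cT'$ and $\cT$ agree on $J$-power torsion modules. Hence $\cT'(H^c_J(P))$ is, as a $Q$-module, a direct sum of copies of $\cT(Q)$. It has finitely many associated primes over $P$ by (F), hence over $\widehat P$ because it is $J$-power torsion, hence over $Q$ by \eqref{contract}.
\end{proof}

\subsection{Algebras with a Group Action}
Let $G$ be a connected reductive group with Lie algebra $\fg$. Let $B$ be a Borel subgroup, with unipotent radical $U$. A \emph{$G$-algebra} is a finitely generated commutative $\KK$-algebra $R$ on which $G$ acts rationally by automorphisms. A \emph{$(G,R)$-module} is an $R$-module, not necessarily finitely generated, with a compatible rational action of $G$. An orbit of $G$ is \emph{spherical} if it contains a dense $B$-orbit. A $G$-algebra is \emph{multiplicity free} if no simple $G$-module occurs in it twice.

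We use the following facts about a $G$-algebra $R$ and $X=\Spec R$.
\begin{enumerate}
\item[(S1)] The ring of regular functions on a spherical orbit is multiplicity free. If $R$ is a domain, then $R$ is multiplicity free if and only if $X$ has a dense spherical orbit \cite[\S25]{Tim11}.
\item[(S2)] The algebra $R^U$ is finitely generated \cite[\S9]{Gro97}.
\item[(S3)] A finite-dimensional $G$-module $V$ contains only finitely many closures of spherical orbits, up to the centralizer of $G$ in $\mathrm{GL}(V)$ \cite{AB05}. Embedding $X$ in such a $V$, we see that the spherical orbits of $X$ fall into finitely many isomorphism classes.
\item[(S4)] Let $O\subseteq X$ be a spherical orbit. Then $O$ is a dense open subset of a smooth $G$-variety $Y$ such that $O\to X$ extends to a proper $G$-morphism $Y\to X$, the boundary $\partial Y=Y\setminus O$ is a divisor with simple normal crossings, and $\fg$ generates the sheaf $T_Y(-\log\partial Y)$. One takes a toroidal resolution of $\overline O$; see \cite[\S\S29--30]{Tim11} and \cite{BB96}.
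\end{enumerate}
For a torus, (S1)--(S3) are elementary, and $Y$ in (S4) is a toric resolution.

Call a closed $G$-stable subset of $X$ \emph{small} if it is a finite union of spherical orbits. Quotients of a multiplicity free algebra by $G$-stable ideals are multiplicity free. So (S1) and Noetherian induction give the following criterion.
\begin{enumerate}
\item[(S5)] A closed $G$-stable subset is small if the coordinate ring of each of its irreducible components is multiplicity free.
\end{enumerate}

\subsection{Logarithmic Differential Operators}\label{log}
Let $W$ be a smooth variety of dimension $n$ and let $\Delta\subset W$ be a divisor with simple normal crossings. Let $\cD$ be the sheaf of operators generated by $\cO_W$ and $T_W(-\log\Delta)$. For the order filtration, $\gr\cD$ is the sheaf of functions on the logarithmic cotangent bundle $T^*W(\log\Delta)$. A coherent $\cD$-module thus has a characteristic variety in this bundle.

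Let $j\colon W^\circ\to W$ be the inclusion of a dense open subset of $W\setminus\Delta$. Choose a proper morphism $\rho\colon\tW\to W$ from a smooth variety, which is an isomorphism over $W^\circ$, such that $E=\rho^{-1}(W\setminus W^\circ)$ is a divisor with simple normal crossings. Logarithmic forms along $\Delta$ pull back to logarithmic forms along $E$. Put
\[
\widetilde\Lambda=\bigl\{(w,\eta)\in\tW\times_W T^*W(\log\Delta)\ \big|\ \rho^*\eta=0\text{ in }T^*_w\tW(\log E)\bigr\}.
\]
Let $\Lambda$ be the image of $\widetilde\Lambda$ in $T^*W(\log\Delta)$; it is closed and conic. The next lemma is a case of Kashiwara's estimate for direct images, in its logarithmic form (compare \cite[Proposition 4.2]{Kop20}). We include the proof.

\begin{lemma}\label{lattice}
The $\cD$-module $j_*\cO_{W^\circ}$ is the union of an increasing sequence of coherent submodules $\cM_k$ whose characteristic varieties lie in $\Lambda$.
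\end{lemma}

\begin{proof}
Left multiplication on $\cD$ induces a flat connection on $\rho^*\cD$ with logarithmic poles along $E$. It commutes with right multiplication by $\rho^{-1}\cD$. For $k\geq0$, consider the twisted de Rham complex and its filtration
\[
\cK_k^q=\Omega^q_{\tW}(\log E)(kE)\otimes_{\cO}\rho^*\cD,\qquad
F_p\cK_k^q=\Omega^q_{\tW}(\log E)(kE)\otimes_{\cO}\rho^*F_{p+q}\cD .
\]
The complex $\gr\cK_k$ is the Koszul complex of the section $(w,\eta)\mapsto\rho^*\eta$ on $\tW\times_WT^*W(\log\Delta)$, twisted by $\cO(kE)$. It is exact outside $\widetilde\Lambda$. Since $\rho$ is proper, $R^n\rho_*\gr\cK_k$ is a coherent $\gr\cD$-module supported in $\Lambda$.

Filter the right $\cD$-module $\cH_k=R^n\rho_*\cK_k$ by the images of the sheaves $R^n\rho_*F_p\cK_k$. These are $\cO_W$-coherent, by induction on $p$. The filtration is exhaustive and bounded below, and $\gr\cH_k$ is a subquotient of $R^n\rho_*\gr\cK_k$. Hence $\cH_k$ is coherent, with characteristic variety in $\Lambda$.

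Over $W^\circ$, the complex $\cK_k$ is the de Rham complex of $\cD_{W^\circ}$, so $j^*\cH_k=\omega_{W^\circ}$. This gives $\cD$-linear maps $\cH_k\to j_*\omega_{W^\circ}$ whose images increase with $k$. The cocycles $\alpha\otimes1$ of degree $n$ show that the $k$-th image contains $\rho_*\omega_{\tW}((k+1)E)$. So the images exhaust $j_*\omega_{W^\circ}$. Finally, tensoring with $\omega_W(\Delta)^{-1}$ turns right modules into left modules and preserves characteristic varieties.
\end{proof}

\section{Characteristic varieties and holonomic modules}\label{char}

In this section $R$ is any $G$-algebra, $X=\Spec R$, and $S$ is a smooth affine variety with trivial $G$-action. Put $P=R[S]$ and
\[
\cA=\bigl(R\rtimes U(\fg)\bigr)\otimes D(S).
\]
Here $R\rtimes U(\fg)$ is the space $R\otimes U(\fg)$ with the relations $[\xi,r]=\xi(r)$ for $\xi\in\fg$ and $r\in R$. If $N$ is a $(G,R)$-module, then $N[S]$ is an $\cA$-module. If $M$ is an $\cA$-module and $f\in P$, the quotient rule makes $M_f$ an $\cA$-module. Thus the modules $H^i_I(M)$ are $\cA$-modules, and their long exact sequences are $\cA$-linear.

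Filter $\cA$ by placing $P$ in degree $0$, and $\fg$ and the vector fields on $S$ in degree $1$. Then
\[
\Spec(\gr\cA)=X\times\fg^*\times T^*S .
\]
In particular $\cA$ is Noetherian, and a finitely generated $\cA$-module has a characteristic variety in this space. For an arbitrary $\cA$-module $M$, let $\Ch(M)$ be the closure of the union of the characteristic varieties of its finitely generated submodules. Since $\cA$ is Noetherian, every submodule $M'\subseteq M$ satisfies
\begin{equation}\label{additive}
\Ch(M)=\Ch(M')\cup\Ch(M/M').
\end{equation}

Let $O\subseteq X$ be an orbit. The vector fields from $\fg$ span its tangent spaces, so $T^*O\subseteq O\times\fg^*$. In this way $T^*(O\times S)$ is a locally closed subvariety of $\Spec(\gr\cA)$. We call $M$ \emph{holonomic} if $\Ch(M)$ lies over a finite union of orbits of $X$ and
\begin{equation}\label{half}
\dim\bigl(\Ch(M)\cap T^*(O\times S)\bigr)\leq\dim(O\times S)\quad\text{for every orbit }O.
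\end{equation}
By \eqref{additive}, holonomic modules are closed under subquotients and extensions.

\begin{prop}\label{ass}
A holonomic $\cA$-module $M$ has finitely many associated primes over $P$. The zero set of each is the closure of the projection of an irreducible component of $\Ch(M)\cap T^*(O\times S)$, for some orbit $O$.
\end{prop}

\begin{proof}
A function $\phi\in P$ defines a section $d\phi$ of $\Spec(\gr\cA)\to X\times S$, by differentiation along $\fg$ and along $S$. If $\delta\in\cA$ has degree $e$ and symbol $\sigma$, then the $e$-fold commutator $[\cdots[\delta,\phi],\dots,\phi]$ is the function $e!\,\sigma(d\phi)\in P$.

Let the prime $\fq$ be the annihilator in $P$ of $m\in M$, and let $V\subseteq X\times S$ be its zero set. Take $\phi\in\fq$. If $\delta$ kills $m$, then so does $[\delta,\phi]$. By iteration, $\sigma(d\phi)\in\fq$. Now $\Ch(\cA m)$ is the common zero set of the symbols of all $\delta$ that kill $m$. Hence
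\begin{equation}\label{conormal}
d\phi(v)\in\Ch(M)\quad\text{for all }\phi\in\fq\text{ and }v\in V.
\end{equation}

Taking $\phi=0$ shows that $V$ lies over finitely many orbits. So a smooth dense open subset $V_1$ of $V$ lies in $O\times S$, for one of the finitely many orbits $O$ under $\Ch(M)$. By \eqref{conormal}, $\Ch(M)$ contains the conormal bundle of $V_1$ in $O\times S$. This bundle is irreducible of dimension $\dim(O\times S)$. By \eqref{half}, its closure is a component of $\Ch(M)\cap T^*(O\times S)$, and this component determines $V$.
\end{proof}

The main source of holonomic modules is the following theorem. Note that $f$ need not be an eigenvector of $G$, and $N$ need not be finitely generated.

\begin{theorem}\label{hol}
Let $N$ be a $(G,R)$-module supported on a small subset $F\subseteq X$. Then $N[S]_f$ is holonomic for every $f\in P$.
\end{theorem}

\begin{proof}
For each orbit $O'\subseteq F$ we construct a closed set $\Sigma(O')\subseteq\Spec(\gr\cA)$ which depends on $f$ but not on $N$. The first step defines it, and the second shows that it satisfies the bound \eqref{half}. The last two steps show that $\Ch(N[S]_f)$ lies in the union of these finitely many sets.

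(1) If $f$ vanishes on $O'\times S$, put $\Sigma(O')=\emptyset$. Otherwise choose $Y\supseteq O'$ as in (S4), and apply subsection~\ref{log} to
\[
W=Y\times S,\qquad\Delta=\partial Y\times S,\qquad W^\circ=\{f\neq0\}\subseteq O'\times S .
\]
Since $\fg$ generates $T_Y(-\log\partial Y)$, the bundle $T^*W(\log\Delta)$ is a closed subvariety of $Y\times\fg^*\times T^*S$. The natural map
\[
\mu\colon T^*W(\log\Delta)\longrightarrow X\times\fg^*\times T^*S
\]
is therefore proper, and it is injective on the fiber over each point of $W$. Put $\Sigma(O')=\mu(\Lambda)$. This is a closed set lying over $F$.

(2) Let $O$ be an orbit and let $\Sigma_1$ be a component of $\Sigma(O')\cap T^*(O\times S)$. Stratify $\tW$ by the intersections of the components of $E$. There is a smooth locally closed subvariety $\Gamma\subseteq\widetilde\Lambda$ which maps dominantly to $\Sigma_1$ and lies over a single stratum $Z$. We claim that the canonical $1$-form of $T^*(O\times S)$ pulls back to zero on $\Gamma$.

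Let $(w,\eta)\in\Gamma$, with image $\zeta\in T^*_{(x,s)}(O\times S)$. Choose $\phi\in P$ whose restriction to $O\times S$ has differential $\zeta$ at $(x,s)$, and regard $\phi$ also as a function on $W$ and on $\tW$. Its differential at $\rho(w)$, viewed as a logarithmic covector, has image $\zeta$ under $\mu$. So it equals $\eta$. Since $\rho^*\eta=0$, the differential of $\phi$ vanishes in $T^*_w\tW(\log E)$. Logarithmic vector fields span $T_wZ$, so $d\phi$ vanishes on $T_wZ$. But the value of the canonical form on a tangent vector to $\Gamma$ at $(w,\eta)$ is the derivative of $\phi$ along the image of that vector in $T_wZ$. This proves the claim.

By generic smoothness, the canonical form vanishes on a dense open subset of $\Sigma_1$. So $\Sigma_1$ is isotropic, and $\dim\Sigma_1\leq\dim(O\times S)$.

(3) Let $\fp$ be the ideal of $\overline{O'}$, and suppose that $N$ is a finitely generated torsion-free $R/\fp$-module. We show that $\Ch(N[S]_f)\subseteq\Sigma(O')$. If $f$ vanishes on $O'\times S$, then $N[S]_f=0$. Otherwise, take $\cM_k$ as in Lemma~\ref{lattice} and put $\cN_k=N\otimes_R\cM_k$. This is a sheaf of $\cA$-modules on $W$, where $\fg$ acts by the Leibniz rule and $D(S)$ acts on the second factor. There is an $\cA$-linear map
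\[
N[S]_f\longrightarrow H^0(W,N\otimes_Rj_*\cO_{W^\circ})=\varinjlim_k H^0(W,\cN_k).
\]
It is injective, because $N[S]_f$ is torsion-free over $(R/\fp)[S]$ and $W\to\overline{O'}\times S$ is birational. So every finitely generated submodule of $N[S]_f$ is a subquotient of some $H^0(W,\cN_k)$.

Choose a good filtration of $\cM_k$, and filter $\cN_k$ by the images of $N\otimes_RF_p\cM_k$. This filtration is compatible with that of $\cA$. For $\xi\in\fg$, the term $\xi a\otimes m$ in
\[
\xi(a\otimes m)=\xi a\otimes m+a\otimes\xi m
\]
does not raise the filtration. Hence $\gr\cN_k$ is a quotient of $N\otimes_R\gr\cM_k$, compatibly with the actions of $\cO_W$ and $\gr\cA$. It is thus a coherent sheaf on $T^*W(\log\Delta)$ supported in $\Lambda$. Since $\mu$ is proper, $H^0(W,\gr\cN_k)$ is a finitely generated $\gr\cA$-module supported in $\Sigma(O')$. It contains $\gr H^0(W,\cN_k)$. Therefore $H^0(W,\cN_k)$ is finitely generated over $\cA$, with characteristic variety in $\Sigma(O')$.

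(4) A general $N$ is the union of its finitely generated $(G,R)$-submodules $N'$. The associated primes of $N'$ are $G$-stable, since $G$ is connected. If $\fp$ is maximal among them, then $(0:_{N'}\fp)$ is a nonzero $(G,R)$-submodule which is torsion-free over $R/\fp$. The zero set of $\fp$ is the closure of an orbit in $F$. By Noetherian induction, $N'$ has a finite filtration whose quotients are as in (3). The functor $N\mapsto N[S]_f$ is exact, so \eqref{additive} gives $\Ch(N[S]_f)\subseteq\bigcup_{O'\subseteq F}\Sigma(O')$.
\end{proof}

It follows that a change along a small subset has only a holonomic effect on local cohomology.

\begin{theorem}\label{compare}
Let $N\to N'$ be a homomorphism of $(G,R)$-modules whose kernel and cokernel are supported on a small subset. Then for every iterated local cohomology functor $\cT$ of $P$, the map
\[
\cT(N[S])\longrightarrow\cT(N'[S])
\]
has holonomic kernel and cokernel. In particular, if its target has finitely many associated primes over $P$, then so does its source.
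\end{theorem}

\begin{proof}
Let $\mathcal C$ be the class of $\cA$-modules $M$ such that $M_f$ is holonomic for all $f\in P$. It is closed under subquotients, extensions and localization at an element. By the \v Cech complex, it is closed under each $H^i_I$.

Suppose that $u\colon M\to M'$ has kernel and cokernel in $\mathcal C$. Factor $u$ through its image. The two long exact sequences show that $H^i_I(u)$ is a composition of two maps with kernel and cokernel in $\mathcal C$. So $H^i_I(u)$ also has kernel and cokernel in $\mathcal C$, and by induction so does $\cT(u)$. By Theorem~\ref{hol}, this applies to $N[S]\to N'[S]$. The last assertion follows from Proposition~\ref{ass}.
\end{proof}

\begin{cor}\label{zero}
Suppose that $R$ is multiplicity free. Then $\cT(N[S])$ is holonomic for every $(G,R)$-module $N$ and every $\cT$. In particular, $R$ has property \textup{(F)}.
\end{cor}

\begin{proof}
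By (S5), $X$ itself is small. Take $N'=0$ in Theorem~\ref{compare}.
\end{proof}

This applies to the toric algebras of \cite{Hsi12}. When there are infinitely many orbits, Theorem~\ref{hol} has no direct analogue, even on a smooth variety.

\begin{example}\label{plane}
Let $G=\KK^*$ act on $R=\KK[x,y]$ by scaling. Take $\KK[S]=\KK[s]$ and $f=x-sy$. The module $\cA f^{-1}$ is graded by the degree in $x,y$, and it lives in degrees $\geq-1$. The elements $\partial_s^k f^{-1}=k!\,y^kf^{-k-1}$ are linearly independent over $\KK[s]$. So the quotient of $\cA f^{-1}$ by its part of degree $\geq0$ is a copy of $D(S)$, on which $x,y$ act by zero and $\fg$ acts by scalars. It maps onto $D(S)/D(S)(s-a)$ for each $a\in\KK$. Thus each of the infinitely many primes $(x,y,s-a)$ is associated to a subquotient of $P_f$.
\end{example}

\section{Finiteness of associated primes in complexity one}\label{one}

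Let $R$ be a $G$-algebra which is a domain, with fraction field $K$, and let $X=\Spec R$. We say that $X$ is \emph{unibranch} at a point if the normalization of $X$ has exactly one point above it. A normal variety is unibranch everywhere.

In the next two lemmas we assume that the general orbit of $X$ is spherical of codimension one. Then the general $B$-orbit also has codimension one. By Rosenlicht's theorem, $K^G$ and $K^B$ both have transcendence degree one over $\KK$. Since $G$ is connected, $K^G$ is algebraically closed in $K$. Hence
\begin{equation}\label{fields}
K^B=K^G .
\end{equation}
For a smooth affine curve $C$ with function field $K^G$, let
\[
R_C:=R\cdot\KK[C]\subseteq K
\]
be the algebra generated by $R$ and $\KK[C]$. The first lemma says that $R_C$ is a constant family up to a finite cover of a suitable $C$. The second says that $R_C$ differs from $R$ only along a small subset.

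\begin{lemma}\label{trivial}
Let $J\subseteq R$ be a $G$-stable ideal. There are a curve $C$ as above, a finite surjective morphism $C'\to C$ from a smooth affine curve, and a multiplicity free $G$-algebra $\bar R$, such that
\[
(R_C/JR_C)\otimes_{\KK[C]}\KK[C']\cong\bar R\otimes\KK[C']
\]
as algebras.
\end{lemma}

\begin{proof}
Let $X_1\subseteq X$ be the open set of points whose orbit has codimension one. By (S3) there is a spherical homogeneous space $G/H$ such that $G\cdot X_1^H$ is dense in $X$. Choose a component $Z$ of $X_1^H$ with $G\cdot Z$ dense. A nonconstant element of $K^G$ is then defined and nonconstant on an open subset of $Z$, hence on some smooth affine curve $C'\subseteq Z$. The image of $G/H\times C'\to X$ is irreducible and contains infinitely many orbits of codimension one, so it is dense. We obtain inclusions
\[
R\subseteq\KK[G/H]\otimes\KK[C'],\qquad K^G\subseteq\KK(C').
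\]

By (S1), $\KK[G/H]=\bigoplus_\lambda V_\lambda$ is a sum of distinct simple modules. Let $e_\lambda\in V_\lambda$ be a highest weight vector. Every $B$-eigenvector in $R$ has the form $e_\lambda\otimes u$ with $u\in\KK[C']$. By (S2) we can choose finitely many $B$-eigenvectors that generate the algebra $R^U$, and finitely many that generate its ideal $J^U$. Shrink $C'$ so that all their coefficients $u$ are units. Shrink it further so that it is finite over a smooth affine curve $C$ with function field $K^G$.

Let $\Xi$ and $\Xi_J$ be the sets of weights of $R^U$ and $J^U$. For $\lambda\in\Xi$, a product of the chosen generators gives an element $e_\lambda\otimes u_\lambda\in R$ with $u_\lambda$ a unit. If $\lambda\in\Xi_J$, we can take this element in $J$. For any other $e_\lambda\otimes u\in R$, equation \eqref{fields} and the normality of $C$ give
\[
u/u_\lambda\in K^G\cap\KK[C']=\KK[C].
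\]
A rational $G$-module is generated by its $B$-eigenvectors, so
\[
R_C=\bigoplus_{\lambda\in\Xi}V_\lambda\otimes u_\lambda\KK[C],\qquad
JR_C=\bigoplus_{\lambda\in\Xi_J}V_\lambda\otimes u_\lambda\KK[C].
\]

Put $R_0=\bigoplus_{\lambda\in\Xi}V_\lambda$ and $J_0=\bigoplus_{\lambda\in\Xi_J}V_\lambda$. Evaluation at a point of $C'$ maps $R$ onto $R_0$ and $J$ onto $J_0$. So $R_0$ is a finitely generated subalgebra of $\KK[G/H]$, and $J_0$ is an ideal of it. Since the $u_\lambda$ are units, multiplication is an isomorphism
\[
R_C\otimes_{\KK[C]}\KK[C']\longrightarrow R_0\otimes\KK[C'].
\]
It carries the ideal generated by $J$ onto $J_0\otimes\KK[C']$. Take $\bar R=R_0/J_0$.
\end{proof}

\begin{lemma}\label{poles}
Suppose that $X$ is unibranch outside a finite union of orbits. Let $C$ be any smooth affine curve with function field $K^G$. Then
\[
F=\{x\in X\mid\KK[C]\not\subseteq\cO_{X,x}\}
\]
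is a small subset of $X$.
\end{lemma}

\begin{proof}
The set $F$ is closed and $G$-stable, since $\KK[C]$ is generated by finitely many invariant rational functions. Let $Z$ be an irreducible component of $F$. By (S5) it suffices to show that $\KK[Z]$ is multiplicity free.

Suppose not. Then $\KK[Z]$ contains two linearly independent $B$-eigenvectors of the same weight. By complete reducibility, they lift to $B$-eigenvectors $h_1,h_2\in R$ of that weight. By \eqref{fields}, the function $\phi=h_1/h_2$ lies in $K^G$. It is defined and nonconstant on an open subset of $Z$. Hence $Z$ has no dense orbit, and so $X$ is unibranch at a general point of $Z$.

Choose dense open subsets $C_1\subseteq C$ and $L\subseteq\mathbb A^1$ such that $\phi\colon C_1\to L$ is finite and \'etale. Choose a unibranch point $x$ of $X$ lying on $Z$, with $h_2(x)\neq0$ and $\phi(x)\in L$. Let $(\cO,\fm)$ be the local ring of $X$ at $x$. Then $\KK[L]\subseteq\cO$. The ring $\cO'=\cO\cdot\KK[C_1]\subseteq K$ is a quotient of the finite \'etale $\cO$-algebra $\cO\otimes_{\KK[L]}\KK[C_1]$. So $\cO'$ is finite over $\cO$, and $\cO'/\fm\cO'$ is a product of copies of $\KK$.

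On the other hand, $\cO'$ lies between $\cO$ and its normalization, which is local. So $\cO'$ is local, and $\cO'/\fm\cO'=\KK$. By Nakayama's lemma $\cO'=\cO$. Thus $\KK[C]\subseteq\KK[C_1]\subseteq\cO$, which contradicts $x\in F$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $R$ be a $G$-algebra which is a domain, and let $X=\Spec R$. Assume that
\begin{enumerate}
\item the general orbit of $X$ is spherical of codimension at most one, and
\item $X$ is unibranch outside a finite union of orbits.
\end{enumerate}
Let $J$ be a $G$-stable ideal of $R$, for example $J=0$. Let $Q$ be a smooth $R/J$-algebra, or a subring of one which splits off as a $Q$-module. Then
\[
H^{i_1}_{I_1}\bigl(H^{i_2}_{I_2}(\cdots H^{i_r}_{I_r}(Q)\cdots)\bigr)
\]
has finitely many associated primes, for all ideals $I_1,\dots,I_r$ of $Q$ and all $i_1,\dots,i_r$. In particular, its support is closed.
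\end{theorem}

\begin{proof}
By Lemma~\ref{smooth} it suffices to show that $R/J$ has property (F). If $X$ has a dense orbit, then $R/J$ is multiplicity free by (S1), and Corollary~\ref{zero} applies. So assume that the general orbit has codimension one.

Let $S$ be a smooth affine variety. Every iterated local cohomology functor of $(R/J)[S]$ is induced by such a functor $\cT$ of $P=R[S]$. Take $C$, $C'$ and $\bar R$ as in Lemma~\ref{trivial}, and put $N'=R_C/JR_C$. The trace splits the inclusion $\KK[C]\to\KK[C']$. Hence $N'[S]$ is a direct summand, as a $P$-module, of the $P$-algebra
\[
(N'\otimes_{\KK[C]}\KK[C'])[S]\cong\bar R[C'\times S].
\]
Apply Corollary~\ref{zero} to $\bar R$, with the smooth affine variety $C'\times S$ in place of $S$. It shows that $\cT(\bar R[C'\times S])$ has finitely many associated primes over $\bar R[C'\times S]$. By \eqref{contract}, the same holds over $P$. So the direct summand $\cT(N'[S])$ has finitely many associated primes over $P$.

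The map $R/J\to N'$ is a homomorphism of $(G,R)$-modules. It is an isomorphism at every point outside the small set $F$ of Lemma~\ref{poles}. By Theorem~\ref{compare}, $\cT((R/J)[S])$ has finitely many associated primes.
\end{proof}

\begin{example}\label{trinomial}
Let $R=\KK[x_1,\dots,x_n]/(x^a+x^b+x^c)$ be a normal domain. The diagonal matrices that scale the three monomials by a common factor contain a torus of dimension at least $n-2$. It acts freely where no coordinate vanishes, so Theorem~\ref{main} applies. Normality is automatic if the three monomials are nonconstant and involve disjoint sets of variables. In that case all three vanish at any singular point, so the singular locus has codimension at least two.

The theorem also applies to every finitely generated section ring
\[
\bigoplus_{k_1,\dots,k_m\geq0}H^0\bigl(\overline C,L_1^{k_1}\otimes\dots\otimes L_m^{k_m}\bigr),
\]
where the $L_i$ are line bundles on a smooth projective curve $\overline C$ of any genus.
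\end{example}

\begin{example}\label{cubic}
The ring
\[
R=\KK[x_1,x_2,y_1,y_2,z_1,z_2]/\bigl((x_1x_2)^3+(y_1y_2)^3+(z_1z_2)^3\bigr)
\]
is covered by Example~\ref{trinomial}. Its singular locus has dimension three. We show that $R$ has infinite length over $D(R)$.

The cubic cone $A=\KK[x_1x_2,y_1y_2,z_1z_2]\subseteq R$ is the ring of invariants of a torus, so there is an $A$-linear retraction $\beta\colon R\to A$. For $\delta\in D(R)$, the map $\beta\circ\delta|_A$ lies in $D(A)$. By \cite{BGG72}, $D(A)$ has no elements of negative degree, so it preserves each power $\fm^k$ of the graded maximal ideal of $A$. Hence $\beta(D(R)\cdot\fm^k)=\fm^k$, and the submodules $D(R)\cdot\fm^k$ of $R$ form a strictly decreasing chain. By \cite{AHN17}, it follows also that $R$ is not a direct summand of a polynomial ring.
\end{example}

\begin{example}\label{sharp}
Two rings of Singh and Swanson \cite{SS04} show that the bound on the codimension in Theorem~\ref{main} cannot be raised, and that hypothesis (2) cannot be omitted. Put $g=su^2x^2+tuxvy+sv^2y^2$ and
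\[
R_1=\frac{\KK[s,t,u,v,x,y]}{(g)},\qquad
R_2=\frac{\KK[r,s,t,u,v,w,x,y,z]}{(g+rw^2z^2)} .
\]
The domain $R_1$ has a torus action of complexity one, as in Example~\ref{trinomial}. Along $x=y=0$ it has the two branches $ux=\lambda^{\pm1}vy$, where $\lambda+\lambda^{-1}=-t/s$. The ring $R_2$ has dimension $8$, and a torus of dimension $6$ acts on it with complexity two. It is normal, because its singular points satisfy $ux=vy=wz=0$.

We recall why finiteness fails. The module $H^2_{(x,y)}(R_1)$ is the cokernel of $g$ on the free $\KK[s,t]$-module with basis $u^av^bx^{-c}y^{-d}$, where $a,b\geq0$ and $c,d\geq1$. Multiplication by $g$ preserves $a+c$ and $b+d$, and it raises $a+b$ by two. Fix $a+c=b+d=n+1$. The map from the part with $a+b=n-1$ to the part with $a+b=n+1$ is the $n\times n$ tridiagonal matrix with $t$ on the diagonal and $s$ next to it. Its determinant is
\[
\prod_{k=1}^n\bigl(t+(\epsilon^k+\epsilon^{-k})s\bigr),
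\]
where $\epsilon$ is a primitive root of unity of order $2n+2$. As $n$ varies, the factors give infinitely many associated primes over $\KK[s,t]$.

Similarly, the monomials with $w$-exponent $0$ and $z$-exponent $-1$ span a $\KK[s,t]$-direct summand of $H^3_{(x,y,z)}(R_2)$, isomorphic to $H^2_{(x,y)}(R_1)\otimes\KK[r]$. By \eqref{contract}, both local cohomology modules have infinitely many associated primes.
\end{example}

\begin{remark}
For a general reductive group, the complexity is defined as the codimension of the general $B$-orbit. Among normal affine varieties of complexity at most one, Theorem~\ref{main} omits exactly those with a dense orbit that is not spherical. This case does not occur for tori, and we do not settle it in general. Property (F) does hold when the dense orbit $O$ is affine and $X\setminus O$ is small: apply Theorem~\ref{compare} to $R\to\KK[O]$, and Lyubeznik's theorem to $\KK[O\times S]$.
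\end{remark}

\end{document}
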